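\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\roman*),itemsep=3pt}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\LEM}{\mathsf{LEM}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Le}{\mathbf{L}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\PP}{\mathbb{P}}
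\newcommand{\pair}[1]{\langle #1 \rangle}

\begin{document}

\title{Constructive Set Theory without Inner Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply realisability by transfinite machines with set parameters to the inner models of constructive Zermelo-Fraenkel set theory $\CZF$. We show that $\CZF$ does not prove that G\"odel's constructible universe $\Le$ satisfies strong collection, or even replacement. Moreover, no other class can take the place of $\Le$: it is consistent with $\CZF$ that the continuum hypothesis fails and that the universe is the only inner model of intuitionistic Kripke-Platek set theory with replacement. Both results persist if we add the axioms of power set and choice, and excluded middle for all formulas up to any fixed quantifier depth.
\end{abstract}

\maketitle

\section{Introduction}

An inner model shows that a statement is consistent by exhibiting a part of the universe in which it holds. The basic example is G\"odel's constructible universe $\Le$, which, provably in $\ZF$, satisfies $\ZFC$ and the continuum hypothesis $\CH$. The construction does not depend on classical logic. Lubarsky \cite{Lubarsky} carried it out in intuitionistic Zermelo-Fraenkel set theory and showed that $\Le$ satisfies that theory. Matthews and Rathjen \cite{MR} verified that the basic results about $\Le$ already hold in intuitionistic Kripke-Platek set theory $\IKP$.

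The situation is less clear for constructive Zermelo-Fraenkel set theory $\CZF$, which arises from $\IKP$ by adding two schemata, \emph{subset collection} and \emph{strong collection}. Matthews and Rathjen \cite{MR} dealt with the first: even with the power set axiom, $\CZF$ does not prove that $\Le$ satisfies exponentiation, a consequence of subset collection. Wang \cite{Wang} recently showed, by a realisability argument, that $\CZF + \Ve = \Le$ is nevertheless equiconsistent with $\CZF$. This leaves two questions which, as far as we know, have remained open. Does $\Le$ at least satisfy strong collection? And is there some other class that does for $\CZF$ what $\Le$ does for $\ZF$?

We answer both questions negatively, assuming that $\ZF$ is consistent. Our main result, Theorem~\ref{thm:main}, says that any sentence that holds in a set-generic extension of $\Le$ is consistent with $\CZF$ and the assertion that \emph{there are no proper inner models of $\IKP$ with replacement}. It follows that $\CZF$ does not prove replacement in $\Le$, and that it has no inner model of $\CH$. The failure of exponentiation in $\Le$ concerns a single sentence, which one could simply adopt as a new axiom. The failure that we find cannot be repaired by any sentence compatible with non-trivial set forcing over $\Le$, nor by any bounded amount of classical logic.

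Our tool is the notion of realisability that Carl, Galeotti and Passmann \cite{CGP} based on Koepke's Ordinal Turing Machines (OTMs) \cite{Koepke}. Its realisers are programs that run for ordinal time and carry an arbitrary set as a parameter. Thus every \emph{set} is computable, while a \emph{proper class} may be uncomputable, in which case excluded middle fails for it. We exploit the gap between these two facts. If a class is defined in $\Le$, then its decidability is expressed by a formula that speaks only of $\Le$. Whether this formula is realised, however, depends on the oracle of our machines, which need not be constructible. Given a generic set $G$ of ordinals, we will arrange that the $\xi$-th member of a sequence of such classes is decidable exactly if $\xi \in G$. Then $G$ is definable over $\Le$, and every inner model of replacement has to contain it.

Related notions of realisability go back to Tharp \cite{Tharp}, and Rathjen \cite{Rathjen} combined realisability with relative constructibility and forcing. Closest to our construction is the work of Passmann \cite{Passmann}, who realised $\CZF$ with transfinite machines and generalised the Kleene-Post theorem \cite{KleenePost} to obtain mutually irreducible classes. The idea of turning the decidability of such predicates into independent propositions appears there and in van Oosten's proof of de Jongh's theorem \cite{vanOosten}. What we add is that the classes can be defined in $\Le$ so as to stay irreducible in a forcing extension, and that the generic can then be written into the oracle.

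In Section~\ref{sec:prelim}, we fix our theories and machines. We define realisability in Section~\ref{sec:real} and prove it sound in Section~\ref{sec:sound}. The results on inner models are in Section~\ref{sec:inner}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Constructive Set Theories}

We use the language of set theory with $\bot$, $\wedge$, $\vee$, $\rightarrow$, $\forall$ and $\exists$, and treat negation and bounded quantifiers as abbreviations. The \emph{depth} of a formula is the largest number of nested unbounded quantifiers in it, so the $\Delta_0$-formulas are those of depth $0$. By $\LEM_n$ we denote the law of excluded middle for all formulas of depth at most $n$.

The theory $\IKP$ is based on intuitionistic logic. Its axioms are extensionality, empty set, pairing, union, infinity, set induction, $\Delta_0$-separation and $\Delta_0$-collection; see \cite{AR,MR}. The schemata of \emph{replacement} and \emph{strong collection} consist, respectively, of the universal closures of all formulas
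\begin{gather*}
 \forall x \in a\, \exists! y\, \varphi \rightarrow \exists b\, \forall y\, (y \in b \leftrightarrow \exists x \in a\, \varphi),\\
 \forall x \in a\, \exists y\, \varphi \rightarrow \exists b\, (\forall x \in a\, \exists y \in b\, \varphi \wedge \forall y \in b\, \exists x \in a\, \varphi).
\end{gather*}
Strong collection implies replacement and $\Delta_0$-collection. Together with the power set axiom, it also implies subset collection \cite{AR}, which we therefore need not spell out.

\begin{definition}
The theory $\CZF_n$ is obtained from $\CZF$ by adding the power set axiom, the axiom of choice and $\LEM_n$.
\end{definition}

Note that the union of the theories $\CZF_n$ is $\ZFC$.

\subsection{Inner Models}

A \emph{class} $W$ is given by a formula, possibly with parameters, and $\varphi^W$ denotes the relativisation of $\varphi$ to $W$. An ordinal is a transitive set of transitive sets; we write $\On(\alpha)$ for this $\Delta_0$-property.

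\begin{definition}
A class is \emph{tall} if it is transitive and contains all ordinals. An \emph{inner model} of a theory $T$ is a tall class $W$ such that $\varphi^W$ holds for all axioms $\varphi$ of $T$.
\end{definition}

For a set $X$ of ordinals, let $\Le_\alpha[X]$ be the $\alpha$-th level of the constructible hierarchy built over the transitive closure of $\{X\}$. This hierarchy is obtained by $\Sigma$-recursion from finitely many fundamental operations, which is available in $\IKP$ (see \cite{Barwise} for the classical and \cite{AR,MR} for the intuitionistic treatment). We fix a $\Sigma_1$-formula ``$u = \Le_\alpha[X]$'' which, provably in $\IKP$, defines a total function of $\alpha$ and $X$. The union of the levels is denoted by $\Le[X]$, and $\Le$ is $\Le[\emptyset]$.

An \emph{$\Le$-formula} is built from $\Delta_0$-formulas by means of the connectives and the restricted quantifiers $\forall x\, (x \in \Le \rightarrow \cdots)$ and $\forall \alpha\, (\On(\alpha) \rightarrow \cdots)$.

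\begin{lemma}
\label{lem:abs}
There is a finite conjunction $\iota$ of axioms of $\IKP$ such that, for every class $W$ and every $\Le$-formula $\varphi$, the following is provable in $\IKP$. If $W$ is tall and $\iota^W$ holds, then
\begin{enumerate}
 \item $\Le[X] \subseteq W$ for every set of ordinals $X \in W$, and,
 \item $\varphi^W(\bar a) \leftrightarrow \varphi(\bar a)$ for all $\bar a$ in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ consist of the axioms used to prove that $\Le_\alpha[X]$ always exists. As $W$ is transitive, $\Delta_0$-formulas are absolute for $W$, and $\Sigma_1$-formulas that hold in $W$ are true. Given an ordinal $\alpha$ and a set of ordinals $X \in W$, there is $u \in W$ with $(u = \Le_\alpha[X])^W$. Hence $u = \Le_\alpha[X]$, and (i) follows by transitivity. Taking $X = \emptyset$, we also see that $x \in \Le$ is equivalent to $x \in W \wedge (x \in \Le)^W$. So both kinds of restricted quantifier have the same range in $W$ as in $\Ve$, and (ii) follows by induction on $\varphi$.
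\end{proof}

\subsection{Transfinite Machines}

We will compute in a generic extension of $\Le$.

\begin{convention}
\label{conv}
Unless stated otherwise, we work in $\ZFC$ and assume that $\Ve = \Le[G]$, where $G$ is generic over $\Le$ for a forcing $\PP \in \Le$. We may take the domain of $\PP$ to be an ordinal $\mu$, so that $G \subseteq \mu$. We write $<_G$ for the canonical well-ordering of $\Le[G]$. We also fix a standard natural number $n$ and let $S$ be the definable satisfaction class for $\Sigma_{n+1}$-formulas.
\end{convention}

An \emph{oracle} is a class $O \subseteq \mu \times \On$. We consider the language of set theory extended by unary predicates for $S$ and $O$.

\begin{definition}
A \emph{program} is a pair $e = \pair{\theta,p}$, where $\theta$ is a code for a $\Delta_0$-formula of the extended language and the \emph{parameter} $p$ is any set. On input $x$, the program inspects all sets in the order $<_G$ until it meets a pair $\pair{y,w}$ with $\theta(p,x,y,w)$. It then halts with output $y$, and we write $e \cdot x = y$. If $p$, $x$ and all inspected sets belong to $\Ve_\gamma$, we say that it \emph{halts below $\gamma$}. A partial class function is \emph{computable from $O$} if some program computes it, and a class is computable from $O$ if its characteristic function is.
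\end{definition}

Up to coding, these are the OTM-computations with a set parameter and oracles for $S$ and $O$: given $G$, an OTM can list $\Le[G]$ and evaluate $\Delta_0$-formulas (cf.\ \cite{Koepke,CGP}). We take the normal form above as our definition because it makes the role of the oracle transparent. Every halting run halts below some $\gamma$, and \emph{a run that halts below $\gamma$ depends only on the part $O \cap (\mu \times \gamma)$ of the oracle}.

\begin{lemma}
\label{lem:machines}
The following hold for every oracle.
\begin{enumerate}
 \item A partial function is computable if and only if its graph is $\Sigma_1$ in the extended language, with parameters. The application $\pair{e,x} \mapsto e \cdot x$ is computable.
 \item If $F(a,x)$ is computable, then a total computable function assigns to each $a$ a program $\lambda x. F(a,x)$ for the function $x \mapsto F(a,x)$. Moreover, we can compute from $a$ a program $g$ with $g \cdot x \simeq F(\pair{a,g},x)$ for all $x$.
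 \item If $e \cdot x$ is defined for all $x \in a$, then the set $\{\pair{x, e \cdot x} \mid x \in a\}$ can be computed from $e$ and $a$.
 \item If $\varphi(y,\bar x)$ has depth at most $n$, then its truth value is computable, and so is the partial function sending $\bar x$ to the $<_G$-least $y$ with $\varphi(y,\bar x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $S$ and $O$ are definable, $\ZFC$ holds in the extended language. So the $\Sigma_1$-relations are closed under conjunction, disjunction, bounded quantification and existential quantification. Satisfaction of $\Delta_0$-formulas is $\Delta_1$, and the function sending a set to the set of its $<_G$-predecessors is $\Sigma_1$ in $G$. Hence application is $\Sigma_1$. Conversely, a partial function with graph $\exists w\, \theta(p,x,y,w)$ is computed by $\pair{\theta,p}$. This proves (i).

For the first part of (ii), move $a$ into the parameter. The second part follows from the first and (i) by the usual proof of the recursion theorem. Item (iii) is an application of $\Sigma_1$-collection. Finally, a formula of depth at most $n$ is equivalent in $\ZF$ to a $\Sigma_{n+1}$-formula, so a single query to $S$ decides it. This gives (iv).
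\end{proof}

\section{Realisability Relative to an Oracle}
\label{sec:real}

\subsection{The Realisability Relation}

Fix an oracle $O$. The following is the finitary part of the notion of \cite{CGP}, stated for sets rather than their codes and for the machines just defined.

\begin{definition}
For each formula with set parameters, we define the class of its \emph{realisers} as follows:
\begin{enumerate}
 \item $e \Vdash \bot$ never holds,
 \item $e \Vdash a \in b$ if and only if $a \in b$, and $e \Vdash a = b$ if and only if $a = b$,
 \item $e \Vdash \varphi_0 \wedge \varphi_1$ if and only if $e = \pair{d_0,d_1}$ with $d_0 \Vdash \varphi_0$ and $d_1 \Vdash \varphi_1$,
 \item $e \Vdash \varphi_0 \vee \varphi_1$ if and only if $e = \pair{i,d}$ with $i < 2$ and $d \Vdash \varphi_i$,
 \item $e \Vdash \varphi \rightarrow \psi$ if and only if $e \cdot d \Vdash \psi$ whenever $d \Vdash \varphi$,
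 \item $e \Vdash \exists x\, \varphi(x)$ if and only if $e = \pair{a,d}$ with $d \Vdash \varphi(a)$, and,
 \item $e \Vdash \forall x\, \varphi(x)$ if and only if $e \cdot a \Vdash \varphi(a)$ for all sets $a$.
\end{enumerate}
In (v) and (vii), the applications are required to be defined. A formula is \emph{realised} if it has a realiser.
\end{definition}

For each fixed formula $\varphi$, the relation $e \Vdash \varphi(\bar a)$ is first-order definable from $G$ and the parameters of $O$.

\subsection{Basic Properties}

Realisability agrees with truth for many formulas. We call a formula \emph{tame} if it is built from formulas of depth at most $n$ by means of $\wedge$, $\rightarrow$ and $\forall$.

\begin{lemma}
\label{lem:tame}
Let $\varphi(\bar x)$ be tame.
\begin{enumerate}
 \item If $\varphi(\bar a)$ is realised, then it is true.
 \item There is a computable partial function $r_\varphi$ such that $r_\varphi(\bar a) \Vdash \varphi(\bar a)$ whenever $\varphi(\bar a)$ is true.
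\end{enumerate}
\end{lemma}
\begin{proof}
Subformulas of tame formulas are tame, and we prove both claims by a simultaneous induction. The only case of (i) that is not immediate is $\varphi \rightarrow \psi$. If this formula is realised and $\varphi$ is true, then $\varphi$ is realised by (ii). So $\psi$ is realised, and hence true.

For (ii), use $0$ for atomic formulas and pairs for conjunctions. Let $r_{\forall y \varphi}(\bar a)$ be $\lambda y. r_\varphi(y,\bar a)$, and let $r_{\varphi \rightarrow \psi}(\bar a)$ be $\lambda d. r_\psi(\bar a)$. The latter is correct: if the implication is true and $d \Vdash \varphi(\bar a)$, then $\varphi(\bar a)$ is true by (i), and so is $\psi(\bar a)$. A tame disjunction or existential formula has depth at most $n$. By Lemma~\ref{lem:machines}(iv), we can therefore compute a true disjunct or a witness, and then apply the induction hypothesis.
\end{proof}

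\section{Soundness}
\label{sec:sound}

\subsection{Logic}

\begin{proposition}
\label{prop:logic}
Every sentence that follows from realised sentences in intuitionistic first-order logic with equality is realised.
\end{proposition}
\begin{proof}
This is Kleene's argument. By induction on a natural deduction of $\varphi$ from $\Gamma$, with free variables among $\bar x$, one obtains a computable function that takes values $\bar a$ and realisers of $\Gamma(\bar a)$ to a realiser of $\varphi(\bar a)$. The rules for $\rightarrow$ and $\forall$ use abstraction and application, which are provided by Lemma~\ref{lem:machines}(i) and (ii). The rules for $\wedge$, $\vee$ and $\exists$ use pairing, projections and case distinctions. The rule for $\bot$ is sound because $\bot$ has no realiser, and the rules for equality are sound because $a = b$ is realised exactly if $a$ and $b$ are the same set.
\end{proof}

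\subsection{Set Theory}

Let $n_0 \geq 2$ be at least the depth of the formulas $x \in \Le$ and $x \in \Le[X]$, and of each of the finitely many axioms of $\CZF_0$ that do not belong to a schema.

\begin{theorem}
\label{thm:sound}
Let $n \geq n_0$. For every oracle, all axioms of $\CZF_n$ and all true sentences of depth at most $n$ are realised.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tame}, every true tame sentence is realised. This covers the true sentences of depth at most $n$, the axioms that do not belong to a schema, and all instances of $\Delta_0$-separation and $\LEM_n$. It remains to consider set induction and strong collection, as the other schemata then follow by Proposition~\ref{prop:logic}. The constructions below are uniform in the parameters of these schemata.

For set induction, let $e \Vdash \forall x\, (\forall y \in x\, \varphi(y) \rightarrow \varphi(x))$. By Lemma~\ref{lem:machines}(ii), we can compute from $e$ a program $g$ with
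\[
 g \cdot x \simeq (e \cdot x) \cdot (\lambda y. \lambda d.\, g \cdot y).
\]
If $g \cdot y \Vdash \varphi(y)$ for all $y \in x$, then $\lambda y. \lambda d.\, g \cdot y$ realises $\forall y \in x\, \varphi(y)$, and so $g \cdot x \Vdash \varphi(x)$. By $\in$-induction, $g \Vdash \forall x\, \varphi(x)$.

For strong collection, let $e \Vdash \forall x \in a\, \exists y\, \varphi(x,y)$. For each $x \in a$, we have $(e \cdot x) \cdot 0 = \pair{y_x,d_x}$ with $d_x \Vdash \varphi(x,y_x)$. By Lemma~\ref{lem:machines}(iii), we can compute the family of these pairs, and hence the set $b = \{y_x \mid x \in a\}$. For $y \in b$, let $x(y)$ be the $<_G$-least $x \in a$ with $y_x = y$. Then
\begin{align*}
 \lambda x. \lambda d. \pair{y_x,\pair{0,d_x}} &\Vdash \forall x \in a\, \exists y \in b\, \varphi(x,y),\\
 \lambda y. \lambda d. \pair{x(y),\pair{0,d_{x(y)}}} &\Vdash \forall y \in b\, \exists x \in a\, \varphi(x,y).
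\end{align*}
Together with $b$, these two programs form a realiser of the conclusion.
\end{proof}

\section{Application: The Inner Models of CZF}
\label{sec:inner}

We will now choose the oracle. For a class or set $C \subseteq \mu \times \On$ and $\xi < \mu$, we write
\[
 C_\xi = \{\alpha \mid \pair{\xi,\alpha} \in C\} \qquad \text{and} \qquad C^{\neq \xi} = C \setminus (\{\xi\} \times \On).
\]
Our first step is a Kleene-Post construction that takes place in $\Le$ but defeats all programs of $\Le[G]$.

\begin{lemma}
\label{lem:KP}
There is a class $C \subseteq \mu \times \On$ such that, for every $\xi < \mu$, the class $C_\xi$ is not computable from $C^{\neq \xi}$. Moreover, $C$ is defined in $\Le$ from the parameter $\PP$ by a formula that depends only on $n$.
\end{lemma}
\begin{proof}
We carry out the construction in $\Le$. An \emph{approximation} is a pair $\pair{c,\gamma}$ with $c \subseteq \mu \times \gamma$. It is \emph{extended} by $\pair{c',\gamma'}$ if $\gamma' > \gamma$ and $c' \cap (\mu \times \gamma) = c$. Use the canonical well-ordering of $\Le$ to list, in order type $\On$, all triples $\pair{\xi,\dot e,q}$ consisting of an ordinal $\xi < \mu$, a $\PP$-name $\dot e$ and a condition $q \in \PP$. We build a chain of approximations, starting from $\pair{\emptyset,0}$ and taking unions at limit stages.

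At the stage for $\pair{\xi,\dot e,q}$, let $\pair{c,\gamma}$ be the current approximation. Ask whether there are a condition $q' \leq q$, an extension $\pair{c',\gamma'}$ of $\pair{c,\gamma}$ and some $i < 2$ such that $q'$ forces
\begin{equation}
\label{eq:halts}
 \text{``with oracle $(c')^{\neq \xi}$ and input $\gamma$, the program $\dot e$ halts below $\gamma'$ with output $i$.''}
\end{equation}
Here $S$ and $<_G$ are those of the generic extension. Since \eqref{eq:halts} is a single first-order formula of the forcing language, the question is definable in $\Le$. If the answer is negative, pass to $\pair{c,\gamma+1}$. Otherwise, take the least such $q'$, $c'$, $\gamma'$ and $i$. Change $c'$ at the one point $\pair{\xi,\gamma}$, if necessary, so that this point belongs to $c'$ exactly if $i = 0$, and pass to $\pair{c',\gamma'}$. The change does not affect $(c')^{\neq \xi}$, and the result still extends $\pair{c,\gamma}$. Let $C$ be the union of the chain. Note that $C \cap (\mu \times \delta) \in \Le$ for all ordinals $\delta$.

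Now suppose that, in $\Le[G]$, some program $e$ computes the characteristic function of $C_\xi$ from $C^{\neq \xi}$. Choose a name $\dot e$ for $e$ and a condition $q \in G$ that forces this statement. Consider the stage for $\pair{\xi,\dot e,q}$ and its current approximation $\pair{c,\gamma}$. On input $\gamma$, the program $e$ halts below some $\delta > \gamma$ with output $0$ or $1$, and it does the same with the oracle $C^{\neq \xi} \cap (\mu \times \delta)$. The pair $\pair{C \cap (\mu \times \delta),\delta}$ belongs to $\Le$ and extends $\pair{c,\gamma}$. By the forcing theorem, the answer at this stage was therefore positive.

Let $q'$, $c'$, $\gamma'$ and $i$ be the objects chosen at that stage. As $C^{\neq \xi} \cap (\mu \times \gamma') = (c')^{\neq \xi}$, the condition $q'$ forces that $\dot e$, with oracle $C^{\neq \xi}$ and input $\gamma$, has output $i$. But the characteristic function of $C_\xi$ takes the value $1 - i$ at $\gamma$. This contradicts $q' \leq q$.
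\end{proof}

For the rest of this section, we assume that $n \geq n_0$ and use the oracle
\[
 O = C \cap (G \times \On).
\]

\begin{lemma}
\label{lem:columns}
For $\xi < \mu$, the class $C_\xi$ is computable from $O$ if and only if $\xi \in G$.
\end{lemma}
\begin{proof}
If $\xi \in G$, then $C_\xi = O_\xi$. If $\xi \notin G$, then $O = C^{\neq \xi} \cap (G \times \On)$, so $O$ is $\Delta_0$ in $C^{\neq \xi}$ and the parameter $G$. By Lemma~\ref{lem:machines}(i), whatever is computable from $O$ is then computable from $C^{\neq \xi}$, and Lemma~\ref{lem:KP} applies.
\end{proof}

Write the definition of $C$ in $\Le$ using only $\bot$, $\wedge$, $\rightarrow$ and $\forall$, as we may in classical logic, and restrict its quantifiers to $\Le$. The result is a tame $\Le$-formula $\chi(\xi,\alpha,p)$ such that, for $\xi < \mu$ and ordinals $\alpha$, the formula $\chi(\xi,\alpha,\PP)$ is true exactly if $\alpha \in C_\xi$. The following $\Le$-formula says that $C_\xi$ is decidable:
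\[
 \psi(\xi,p) \;:=\; \forall \alpha\, \bigl(\On(\alpha) \rightarrow \chi(\xi,\alpha,p) \vee \neg \chi(\xi,\alpha,p)\bigr).
\]
Let $\Theta$ be the sentence stating that there are $p \in \Le$, an ordinal $\nu$ and an inhabited set $X \subseteq \nu$ such that
\[
 \forall x\, (x \in \Le[X]) \;\wedge\; \forall \xi \in \nu\, (\psi(\xi,p) \leftrightarrow \xi \in X).
\]

\begin{proposition}
\label{prop:theta}
The sentence $\Theta$ is realised.
\end{proposition}
\begin{proof}
We take $\PP$, $\mu$ and $G$ as witnesses. All conjuncts except the last are true and tame, so they are realised by Lemma~\ref{lem:tame}. It remains to compute from $\xi < \mu$ a realiser of $\psi(\xi,\PP) \leftrightarrow \xi \in G$.

Suppose that $d \Vdash \psi(\xi,\PP)$. For every ordinal $\alpha$, the value $(d \cdot \alpha) \cdot r_{\On}(\alpha)$ is a pair $\pair{i,d'}$, where $d'$ realises $\chi(\xi,\alpha,\PP)$ if $i = 0$ and realises its negation if $i = 1$. Both formulas are tame, so $i = 0$ exactly if $\alpha \in C_\xi$. Hence $C_\xi$ is computable from $O$, and $\xi \in G$ by Lemma~\ref{lem:columns}. It follows that $\lambda d. 0$ realises the implication from left to right.

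For the converse, consider the computable partial function
\[
 F(\xi,\alpha) =
 \begin{cases}
  \pair{0, r_\chi(\xi,\alpha,\PP)}, & \text{if } \pair{\xi,\alpha} \in O,\\
  \pair{1, r_{\neg\chi}(\xi,\alpha,\PP)}, & \text{otherwise.}
 \end{cases}
\]
If $\xi \in G$, then $O_\xi = C_\xi$, and so $\lambda \alpha. \lambda d'. F(\xi,\alpha) \Vdash \psi(\xi,\PP)$. Therefore, $\lambda d. \lambda \alpha. \lambda d'. F(\xi,\alpha)$ realises the implication from right to left.
\end{proof}

The sentence $\Theta$ is all that we need from the realisability model. Let $\Rep$ be the instance of replacement for the formula
\[
 \rho(\xi,y,p,z) \;:=\; (\psi(\xi,p) \wedge y = \xi) \vee (\neg\psi(\xi,p) \wedge y = z),
\]
with $p$ and $z$ as parameters. Recall the sentence $\iota$ from Lemma~\ref{lem:abs}.

\begin{proposition}
\label{prop:rigid}
For every class $W$, the theory $\IKP + \LEM_0 + \Theta$ proves: if $W$ is tall and $\iota^W$ and $\Rep^W$ hold, then $W = \Ve$.
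\end{proposition}
\begin{proof}
We reason in this theory. Let $p$, $\nu$ and $X$ be as in $\Theta$, and let $z \in X$. The ordinals $\nu$ and $z$ belong to $W$, and so does $p$ by Lemma~\ref{lem:abs}(i). As $\psi$ is an $\Le$-formula, Lemma~\ref{lem:abs}(ii) shows that $\psi^W(\xi,p)$ is equivalent to $\xi \in X$ for all $\xi \in \nu$. Hence, for $\xi \in \nu$ and $y \in W$,
\[
 \rho^W(\xi,y,p,z) \leftrightarrow (\xi \in X \wedge y = \xi) \vee (\xi \notin X \wedge y = z).
\]
By $\LEM_0$, each $\xi \in \nu$ thus has exactly one $y \in W$ with $\rho^W(\xi,y,p,z)$, and the values that occur are exactly the elements of $X$. So $\Rep^W$ yields a set $b \in W$ that has the same elements in $W$ as $X$. Both $b$ and $X$ are subsets of $W$, and therefore $X = b \in W$. By Lemma~\ref{lem:abs}(i), we conclude that $\Ve = \Le[X] \subseteq W$.
\end{proof}

We now drop the assumptions of Convention~\ref{conv} and state our results as relative consistency theorems.

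\begin{theorem}
\label{thm:main}
Let $n < \omega$, and let $\sigma$ be a sentence that is consistent with $\ZFC$ and the statement that $\Ve$ is a set-generic extension of $\Le$. Then there is an instance $\Rep$ of replacement such that $\CZF_n + \sigma$ is consistent with the schema consisting, for all classes $W$, of the universal closures of
\[
 \text{``$W$ is tall''} \wedge \iota^W \wedge \Rep^W \rightarrow W = \Ve.
\]
In particular, $\CZF_n + \sigma$ is consistent with there being no proper inner model of $\IKP$ with replacement.
\end{theorem}
\begin{proof}
By increasing $n$, we may assume that it is at least $n_0$ and at least the depth of $\sigma$. Let $T$ be the consistent classical theory mentioned in the hypothesis. The sentences $\Theta$ and $\Rep$ depend only on $n$. By Theorem~\ref{thm:sound} and Proposition~\ref{prop:theta}, $T$ proves of each axiom of $\CZF_n + \sigma + \Theta$ that it is realised, for every choice of $\PP$ and $G$ as in Convention~\ref{conv}. If these axioms were contradictory, then by Proposition~\ref{prop:logic}, $T$ would prove that $\bot$ is realised, and $T$ would be inconsistent. So $\CZF_n + \sigma + \Theta$ is consistent, and it proves the schema by Proposition~\ref{prop:rigid}.
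\end{proof}

This answers the two questions from the introduction.

\begin{corollary}
\label{cor:L}
Let $n < \omega$, and let $\sigma$ be a sentence that is consistent with $\ZFC$ and the statement that $\Ve \neq \Le$ is a set-generic extension of $\Le$. Then $\CZF_n + \sigma$ is consistent with the negation of an instance of replacement relativised to $\Le$. In particular, if $\ZF$ is consistent, then $\CZF$ proves neither replacement nor strong collection in $\Le$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the conjunction of $\sigma$, the sentence $\exists x\, (x \notin \Le)$, and the two theorems of $\ZFC$ that $\Le$ is tall and that $\iota^{\Le}$ holds. For $W = \Le$, the schema then yields $\neg \Rep^{\Le}$. The last claim follows by adding a Cohen real to $\Le$, since each instance of replacement is a logical consequence of the corresponding instance of strong collection.
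\end{proof}

The corollary does not depend on which of the classically equivalent definitions of $\Le$ is used, because their equivalence can be included in $\sigma$. We may also include the regular extension axiom, or the statement that $\Le$ satisfies the power set axiom, as both are theorems of $\ZFC$.

\begin{corollary}
\label{cor:CH}
Assume that $\ZF$ is consistent, and let $n < \omega$. Then no formula defines, provably in $\CZF_n$, an inner model of $\IKP$ with replacement in which $\CH$ holds.
\end{corollary}
\begin{proof}
By Cohen's theorem, we can apply Theorem~\ref{thm:main} with $\neg\CH$ as $\sigma$. In the resulting consistent extension of $\CZF_n$, such an inner model would be equal to $\Ve$, and so $\CH$ would hold.
\end{proof}

The same proof applies to any sentence that fails in a set-generic extension of $\Le$.

\begin{remark}
Some restriction on $\sigma$ is needed in Theorem~\ref{thm:main}. If $0^\sharp$ exists, then $\Ve \neq \Le$, and the levels $\Le_\kappa$ for uncountable cardinals $\kappa$ form an elementary chain with union $\Le$ \cite[Chapter~18]{Jech}. Suppose that we add this statement to $\CZF_0$. An induction on $\varphi$ then shows that $\varphi^{\Le}(\bar a)$ is equivalent to $\varphi^{\Le_\kappa}(\bar a)$ for all such $\kappa$ and all $\bar a$ in $\Le_\kappa$. If $a$ and the parameters of $\varphi$ lie in $\Le_\kappa$, then the constructible set $\{y \in \Le_\kappa \mid \exists x \in a\, \varphi^{\Le_\kappa}(x,y)\}$ witnesses strong collection in $\Le$.
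\end{remark}

Our machines search through a well-ordering of the universe, and so they always realise the axiom of choice. For this reason, we have said nothing about the other half of G\"odel's theorem.

\begin{question}
Is there a formula that defines, provably in $\CZF + \LEM_0$, an inner model of $\IKP$ with replacement in which the axiom of choice holds?
\end{question}

\end{document}
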